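\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,url}
\def\le{\leqslant}
\def\ge{\geqslant}
\newcommand{\Q}{\mathbb Q}
\newcommand{\eps}{\varepsilon}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem*{problem*}{Problem}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\numberwithin{equation}{section}

\begin{document}

\title{Counting Egyptian Fractions with Restrictions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider the equation $\sum_{i=1}^k 1/x_i=1$ with $1<x_1<\cdots<x_k$. Write $T_o(k)$ for the number of its solutions in odd integers, and $T_k(p_1,\ldots,p_t)$ for the number of its solutions in integers composed of the fixed primes $p_1,\ldots,p_t$. We prove:\\
1) $T_o(k)\ge \exp(2^{k/2}k^{-C})$ for all large odd $k$, with an absolute constant $C$;\\
2) $T_k(p_1,\ldots,p_t)=k^{(t-1+o(1))k}$ as $k\to\infty$ through the values for which a solution exists.\\
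The second result gives a sharp negative answer to a problem of Chen, Elsholtz and Jiang.
\end{abstract}

\maketitle

\section{Introduction}

Let $F(k)$ count the solutions of
\begin{equation}\label{main}
\frac1{x_1}+\cdots+\frac1{x_k}=1,\qquad 1<x_1<\cdots<x_k.
\end{equation}
It is classical that $F(k)\le\exp(O(2^k))$; the best constant is due to Elsholtz and Planitzer \cite{EP}. Konyagin \cite{Kon} showed that $\log\log F(k)\gg k/\log k$, and a recent preprint of OpenAI \cite{OAI} removed the logarithm. Bloom and van Doorn \cite{BvD} simplified that proof and outlined refinements which give $F(k)\ge\exp(2^{(1/16-o(1))k})$.

Chen, Elsholtz and Jiang \cite{CEJ} studied two restricted versions of \eqref{main}. In the first, all $x_i$ are odd, which forces $k$ to be odd. For the number $T_o(k)$ of such solutions they obtained $T_o(2k+1)\ge(\sqrt2)^{(k+1)(k-4)}$. Elsholtz \cite{Els} raised this to $\log\log T_o(k)\gg k/\log k$.

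In the second version, all prime factors of the $x_i$ are among the distinct primes $p_1,\ldots,p_t$. Let $T_k(p_1,\ldots,p_t)$ be the number of these solutions, and let $K(p_1,\ldots,p_t)$ be the set of $k$ for which it is positive. It is shown in \cite{CEJ} that this set is nonempty exactly when
\begin{equation}\label{cond}
\frac{p_1}{p_1-1}\cdots\frac{p_t}{p_t-1}>2,
\end{equation}
and that its large elements satisfy
$$c_1^k\le T_k(p_1,\ldots,p_t)\le\sqrt2^{\,tk^2(1+o(1))}$$
for some $c_1>1$. The authors asked whether there is an upper bound of the form $V^k$.

We improve the bounds in both problems. In the second we find the asymptotic value of $\log T_k(p_1,\ldots,p_t)$.

\section{Statement of results}

\begin{theorem}\label{odd}
There is an absolute constant $C$ such that, for all sufficiently large odd $k$,
$$T_o(k)\ge\exp\bigl(2^{k/2}k^{-C}\bigr).$$
\end{theorem}

Since $F$ is nondecreasing, a bound of the same form holds for $F(k)$ and all large $k$. Thus the constant $1/16$ above becomes $1/2$.

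\begin{theorem}\label{fixed}
Let $p_1,\ldots,p_t$ be distinct primes satisfying \eqref{cond}. As $k\to\infty$ in $K(p_1,\ldots,p_t)$,
$$\log T_k(p_1,\ldots,p_t)=(t-1+o(1))\,k\log k.$$
\end{theorem}

The upper bound is the harder half. It comes from a result on unit equations with arbitrary coefficients. Let $\Gamma$ be the multiplicative group generated by $p_1,\ldots,p_t$.

\begin{theorem}\label{unit}
Let $t\ge2$, $\eps>0$ and $k\ge k_0(\eps,p_1,\ldots,p_t)$. For any nonzero rationals $a_1,\ldots,a_k$, the equation
$$a_1z_1+\cdots+a_kz_k=1$$
has at most $k^{(t+\eps)k}$ solutions in $\Gamma^k$ for which no nonempty subsum vanishes and all exponents in the $z_i$ have absolute value at most $3^k$.
\end{theorem}

By Theorem \ref{fixed}, the constant $t$ here is best possible whenever \eqref{cond} holds.

We have no upper bound matching Theorem \ref{odd}, but the following heuristic suggests that $1/2$ is the right constant. Suppose that a solution involves $D$ primes. The first $\log_2D$ or so denominators are too small to contain a fair share of them. A prime of size about $D$ can be distributed among $j$ further denominators in $2^j$ ways, and cancels with probability about $1/D$. So one expects to need about $2\log_2D$ terms.

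\begin{problem*}
Is $T_o(k)\le\exp(2^{k/2}k^{O(1)})$? Is $T_k(p_1,\ldots,p_t)=(k!)^{t-1}e^{O(k)}$ for $k\in K(p_1,\ldots,p_t)$?
\end{problem*}

\section{Proof of Theorem \ref{odd}}

As in \cite{CEJ,Kon,Els}, we look for one short representation in which some denominator has many divisors. From \cite{OAI,BvD} we take two ideas: to expand a numerator into digits, each of which divides a sum of smooth numbers, and to control congruences between smooth numbers on average over the modulus. The new point is that sums of $m$ divisors of a product of $D$ primes can handle digits almost as large as $2^{mD}$.

We write $\omega(n)$ and $\Omega(n)$ for the number of prime factors of $n$ without and with multiplicity.

\begin{lemma}\label{digits}
Let $h$ be a large integer, let $r$ be odd with $2^{h-1}\le\log r\le2^{h+1}$, and put $u=\lceil\log h\rceil$, $m=200u+1$. There is an odd integer $M$ with
$$\omega(M)\ge2^h/h,\qquad \log M\le(h/m+O(1))\log r,$$
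such that all but $O(r/h^2)$ odd positive integers $c<2r$ divide a sum of $m$ positive divisors of $M$, repetitions allowed.
\end{lemma}

\begin{proof}
Put $D=\lceil(1+1/h)(\log_2r)/m\rceil$. Let $P$ be the least integer such that $(\sqrt P,P]$ contains $D$ primes, and let $Q$ be their product. Then $\log_2P=h+O(\log h)$. Let $Q_0$ be the $h^5$-th power of the product of the odd primes up to $\sqrt P$, so that $\log Q_0=o(D)$.

Let $e$ be the product of a uniformly random divisor of $Q$ and $h^5$ uniformly random odd primes up to $\sqrt P$, all independent. Each possible value of $e$ has probability at least $4^{-D}$. Hence there is an odd prime $\ell\le 2^{O(D)}$ dividing none of the nonzero numbers $e_1e_2-e_3e_4$ formed from possible values. Put
$$\sigma=e_1+\ell e_2+\cdots+\ell^{u-1}e_u,$$
where the $e_i$ are independent copies of $e$. Primed letters denote further independent copies. By the choice of $\ell$,
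\begin{equation}\label{inj}
\sigma/e=\sigma'/e'\quad\text{implies}\quad e_i/e=e_i'/e'\quad(1\le i\le u).
\end{equation}

Call an integer $g\ge\exp(h^5)$ with $\Omega(g)\le h^3$ \emph{bad} if
$$\Pr(X\ne0,\ g\mid X)>g^{-1/2}$$
for $X=\sigma-\sigma'$ or for $X=\sigma e'-\sigma'e$. A nonzero value of $X$ has $2^{O(h)}$ prime factors, and so has $2^{O(h^4)}$ divisors $g$ with $\Omega(g)\le h^3$. Thus $\sum_{g\text{ bad}}g^{-1/2}\le2^{O(h^4)}$, which gives $\sum_{g\text{ bad}}1/g\le h^{-2}$. Also $\sum_{c<2r}\Omega(c)\ll rh$. Therefore all but $O(r/h^2)$ odd $c<2r$ satisfy $\Omega(c)\le h^3$ and have no bad divisor.

Fix such a $c$. Write $c=c_0c_1$, where $c_0\mid Q_0$ and all prime factors of $c_1$ exceed $\sqrt P$. Condition every copy of $e$ to be coprime to $c_1$. This amounts to deleting at most $h^3$ primes from $Q$. It multiplies probabilities concerning $X$ by at most $2^{(2u+2)h^3}$, so now
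\begin{equation}\label{X}
\Pr(X\ne0,\ g\mid X)\le g^{-1/3}\qquad(g\mid c_1,\ g\ge\exp(h^5)).
\end{equation}
Let $\rho=(\sigma_1/e,\ldots,\sigma_{200}/e)$, where the $\sigma_i$ are independent copies of $\sigma$. This vector involves $m$ copies of $e$. Applying \eqref{inj} at each remaining prime of $Q$, we get
$$\Pr(\rho=\rho')\le(2^{-m}+2\cdot4^{-m})^{D-h^3}\le\frac1{rh^2}.$$
We claim that every divisor $g>1$ of $c_1$ satisfies
\begin{equation}\label{coll}
\Pr(\rho\equiv\rho'\bmod g)\le g^{-2}+\frac1{rh^2}.
\end{equation}

If $g>2^{24Du}$, then $g^{-1/3}<4^{-D(2u+2)}$. So the event in \eqref{X} is impossible, and $\rho\equiv\rho'$ implies $\rho=\rho'$. For smaller $g$ it suffices to show that $\sigma$ lies in any given class modulo $g$ with probability at most $g^{-1/100}$. If $\exp(h^5)\le g\le2^{24Du}$, the square of this probability is at most
$$\Pr(g\mid\sigma-\sigma')\le g^{-1/3}+2^{-Du/2}\le2g^{-1/48}.$$
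If $g<\exp(h^5)$, put $s=\lfloor2\log g/\log P\rfloor$, so that $1\le s\le h^5$. Fix everything except $s$ of the small primes in $e_1$. Their product is at most $g$, so the class of $\sigma$ determines it. The probability is thus at most $(s/(\pi(\sqrt P)-1))^s\le P^{-s/3}\le g^{-1/3}$. This proves \eqref{coll}.

Take $\lambda_0,\ldots,\lambda_{200}$ independent and uniform modulo $c_1$. Let $W$ be the probability, over $\rho$ alone, that $\lambda_0+\sum_i\lambda_i\rho_i\equiv0\pmod{c_1}$. Then $\mathbb EW=1/c_1$, and
\begin{align*}
c_1^2\,\mathbb EW^2&=\sum_{g\mid c_1}\varphi(g)\Pr(\rho\equiv\rho'\bmod g)\\
&\le(1+P^{-1/2})^{h^3}+2h^{-2}=1+O(h^{-2}).
\end{align*}
By Chebyshev's inequality, $W=0$ has probability $O(h^{-2})$. This changes by $O(1/r)$ if the $\lambda_i$ are instead uniform among the odd positive integers below $2r^2$. Hence one choice of such $\lambda_i$ gives $W>0$ for all but $O(r/h^2)$ values of $c$.

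Put $M=\ell^u\lambda_0\cdots\lambda_{200}Q_0^2Q$. If $W>0$, then $c$ divides a value of $c_0(\lambda_0e+\sum_i\lambda_i\sigma_i)$, which is a sum of $m$ divisors of $M$. Finally, $\omega(M)\ge D$ and $\log M\le D\log P+O(\log r)$, which give the stated bounds.
\end{proof}

We shall use two identities. If $N$ is odd, $e\mid N$ and $e\equiv1\pmod4$, then
\begin{equation}\label{two}
\frac2N=\frac1{(N/e)(e+1)/2}+\frac1{N(e+1)/2}.
\end{equation}
If $N$ is odd, $e\mid N$, $f\mid N$ and $E=e+f+1$, then
\begin{equation}\label{three}
\frac1N=\frac1{NE/e}+\frac1{NE/f}+\frac1{NE}.
\end{equation}
All denominators in both identities are odd.

\begin{lemma}\label{short}
For large even $h$, the number $1$ is a sum of at most $2h+O(\log h)$ unit fractions with odd denominators, repetitions allowed, such that some denominator $x$ has $\omega(x)\ge2^h/h$.
\end{lemma}

\begin{proof}
Start from $1=\frac13+\frac13+\frac13$. If $n$ is an odd multiple of $3$, write $1/n=1/(n+2)+2/N$ with $N=n(n+2)$, and apply \eqref{two} with $e=N/3$. At the cost of two terms we get the denominator $N(N+3)/6$, an odd multiple of $3$ between $n^4/6$ and $n^4$. After $h/2$ such steps we have $h+3$ terms and a denominator $n$ for which $r=n+2$ satisfies the hypothesis of Lemma \ref{digits}. Take $m$ and $M$ from that lemma. Let $J$ be the least odd integer with $r^J\ge2M$, so that $J\le h/m+O(1)$.

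Put $B_j=1+r+\cdots+r^{j-1}$. Identity \eqref{three} multiplies a denominator by $e+f+1$ at the cost of two terms, and
$$r^j=nB_j+B_j+1,\quad \frac{B_{3j}}{B_j}=r^{2j}+r^j+1,\quad B_{j+2}=r^2B_j+r+1.$$
So a denominator divisible by $nB_j$ can be multiplied by $r$ or by $r^j$. With $O(1)$ terms it can therefore be turned into one divisible by $nB_{3j}$, or into one divisible by $nB_{j+2}$. Starting from $j=1$ and using $O(\log J)$ terms, we reach a denominator $N$ divisible by both $B=B_J$ and $r^J$.

Choose an integer $A\in[r^J-M,r^J)$ such that $M$ divides the odd number $x=N+2A+2B$. For $0\le\gamma\le(r-1)/2$ write
$$A-\gamma B=\sum_{i<J}\gamma_ir^i,\qquad0\le\gamma_i<r.$$
Each borrow in this subtraction is $0$ or $1$, so a given value of $\gamma_i$ arises from at most two values of $\gamma$. As $J/h^2=o(1)$, we can choose $\gamma$ so that none of the numbers $2\gamma+1$, $2\gamma_i+1$ is exceptional in Lemma \ref{digits}. Now
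$$\frac1N=\frac1x+\frac{(2\gamma+1)B}{Nx}+\sum_{i<J}\frac{(2\gamma_i+1)r^i}{Nx}.$$
Each of these $J+1$ numbers has the form $(d_1+\cdots+d_m)/z$ with $d_i\mid M$, and $z$ is odd because $m$ is odd. So the right side is a sum of $1+m(J+1)\le h+O(\log h)$ unit fractions with odd denominators.
\end{proof}

\begin{proof}[Proof of Theorem \ref{odd}]
For every $s\ge4$ there is a solution of \eqref{main} in $2s+1$ odd numbers whose largest denominator $X$ has more than $2^s$ divisors \cite[Section 3]{CEJ}. Take $s=O(\log k)$ with $2^s>10k$. At least half of the divisors of an odd number are $1$ modulo $4$, so $X$ has more than $5k$ such divisors.

Replace $1/X$ by $1/X$ times the sum in Lemma \ref{short}. Here we choose an even $h=k/2-O(\log k)$ so that the total number $k'$ of terms is at most $k-2$. Note that $k'$ is odd.

A repeated denominator has the form $N=Xx'$. Apply \eqref{two} to two copies of it, with $e\mid X$ and $e>1$. Both new denominators are multiples of $x'$ and are strictly monotone in $e$. So we can choose $e$ such that neither is already present. Repeating this, we obtain an odd solution of \eqref{main} with $k'$ terms and a denominator $x$ with $\omega(x)\ge2^h/h$.

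Now apply \eqref{three} to $x$, with $f$ its least prime factor and $e>f$ any divisor. At most $3k$ values of $e$ create a repetition. Hence
$$T_o(k'+2)\ge2^{2^h/h}-3k-2.$$
The largest denominator $N$ of a solution of \eqref{main} is never a prime power, since that prime could not cancel. Applying \eqref{three} to it, with $e=N$ and $f$ its least prime factor, shows that $T_o(l+2)\ge T_o(l)$ for all $l$. Theorem \ref{odd} follows.
\end{proof}

\section{Proof of Theorem \ref{fixed}}

Write $T_k=T_k(p_1,\ldots,p_t)$, and note that \eqref{cond} implies $t\ge2$. Substituting one solution into the last term of another gives
\begin{equation}\label{super}
T_{k+l-1}\ge T_kT_l
\end{equation}
(see \cite[Lemma 4.1]{CEJ}). As in \cite{CEJ}, we use a strong form of a theorem of Birch.

\begin{lemma}[Hegyv\'ari \cite{Heg}]\label{birch}
For coprime integers $p,q>1$ there is a $K_0$ such that every sufficiently large integer is a sum of distinct numbers $p^\alpha q^\beta$ with $\alpha\ge0$ and $0\le\beta\le K_0$.
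\end{lemma}

\begin{proof}[Proof of Theorem \ref{fixed}]
Every solution of \eqref{main} has $x_k<k2^{2^k}$ (see \cite[Section 4]{CEJ}). So Theorem \ref{unit}, which is proved in the next section, gives $k!\,T_k\le k^{(t+o(1))k}$. This is the upper bound.

For the lower bound, fix one solution and two primes $p\ne q$ dividing its largest denominator. Put $P=p_1\cdots p_t$, $L=\lfloor k/\log k\rfloor$ and $N=P^{L+2}$. By repeated substitution we obtain a solution with $O(L)$ terms whose largest denominator $X$ is divisible by every $p^\alpha q^\beta\le N$.

Choose any $s$ distinct numbers $p_1^{\alpha_1}\cdots p_t^{\alpha_t}$ with $K_0<\alpha_i\le L$ for all $i$. Their sum is less than $2^tP^L<P^{L+1}$. By Lemma \ref{birch} we can complete them to a set $W$ with sum $N$, using $O(L)$ further numbers $p^\alpha q^\beta$ with $\beta\le K_0$. Replacing $1/X$ by $\sum_{w\in W}w/(XN)$ gives a solution with at most $s+C_0L$ terms, for a constant integer $C_0$.

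Take $s=k-(C_0+1)L$. The new solution determines $W$, so it arises from at most $2^k$ choices. Hence some $k'\le k-L$ satisfies
$$T_{k'}\ge\frac1{k2^k}\binom{(L-K_0)^t}{s}\ge\exp\bigl((t-1)k\log k-O(k\log\log k)\bigr).$$
By \eqref{super}, the set $\{l-1:T_l>0\}$ is closed under addition. It therefore contains all large multiples of its greatest common divisor. If $T_k>0$, then $k-k'$ is such a multiple, and \eqref{super} gives $T_k\ge T_{k'}$.
\end{proof}

\section{Proof of Theorem \ref{unit}}

Below, $p$ and $q$ range over $p_1,\ldots,p_t$, and $v_p$ is the $p$-adic valuation. A \emph{point} is an element of a coset $a\Gamma^m$, where $a\in(\Q^*)^m$ and $m\ge2$, taken up to scalars in $\Gamma$. A set of points always lies in one coset. It has \emph{width} at most $r$ if each $v_p(y_i/y_j)$ varies on it by at most $r$. We write $y_A=\sum_{i\in A}y_i$. The height $h(y)$ is the logarithm of the maximum norm of the primitive integer multiple of $y$.

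A point $y$ of a subspace $V\subseteq\Q^m$ is \emph{isolated} in $V$ if replacing some, but not all, of its coordinates by $0$ never gives a vector of $V$. For the hyperplane $\sum y_i=0$ this means that no proper nonempty subsum vanishes. We need two known results, and only for bounded $m$.

\begin{thmA}[{\cite{ESS}}]
The number of isolated points of a hyperplane of $\Q^m$ in a coset $a\Gamma^m$ is bounded in terms of $m$ and $t$.
\end{thmA}

The same bound holds for every subspace $V$, because finitely many isolated points of $V$ stay isolated in a generic hyperplane containing $V$.

\begin{thmB}[{\cite[Corollary 1]{Eve}}]
For fixed $m$, only finitely many primitive vectors $w\in\mathbb Z^m$ have sum zero, have no vanishing proper nonempty subsum, and satisfy $\prod_i w_i^*\le\max_i|w_i|^{1/2}$. Here $w_i^*$ is the largest divisor of $w_i$ coprime to $p_1\cdots p_t$.
\end{thmB}

We also use the determinant estimate behind the usual gap principles for unit equations. Let $y,y^{(1)},\ldots,y^{(f)}\in a\Gamma^m$ satisfy $|v_p(y_i^{(l)}/y_i)|\le\rho_l$ for all $i$ and $p$. Clearing denominators and expanding shows that every minor of the matrix $(y_i^{(l)}/y_i)$ has numerator and denominator at most
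\begin{equation}\label{minor}
\exp\bigl(O(\rho_1+\cdots+\rho_f+f\log f)\bigr).
\end{equation}

Fix $0<\eps<1$, let $k$ be large, and put
$$\theta=t+\eps,\qquad\psi(d)=(d!)^\theta k^{\eps(d-1)}.$$
We prove the following statement by induction on $d\le k$.

\medskip
\noindent$(P_d)$ \emph{A set of width at most $4^k$, consisting of isolated points of a subspace of dimension $d$, has at most $\psi(d)$ elements.}
\medskip

Applied to the points $(a_1z_1,\ldots,a_kz_k,-1)$, the statement $(P_k)$ gives Theorem \ref{unit} with $2\eps$ in place of $\eps$. Clearly $(P_1)$ holds. From now on $2\le d\le k$, and we assume $(P_{d'})$ for all $d'<d$.

\begin{lemma}\label{hyper}
It suffices to prove the bound $\psi(d)/2$ for the hyperplane $y_1+\cdots+y_{d+1}=0$.
\end{lemma}

\begin{proof}
Let $\dim V=d$. If two coordinates are proportional on $V$, we may delete one. So there is a minimal relation $\sum_{i\in I}b_iy_i=0$ on $V$ with $3\le|I|\le d+1$. For each point, split this sum into minimal vanishing subsums. Let $B$ be the part containing a fixed element of $I$, and put $l=|B|-1$.

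If $B\ne I$, there are at most $\psi(l)$ choices for the ratios of the coordinates in $B$. Fixing them lowers the dimension to $d-l$. So these points number at most
$$\sum_{l=1}^{d-1}\binom dl\psi(l)\psi(d-l)=k^{-\eps}\psi(d)\sum_{l=1}^{d-1}\binom dl^{1-\theta}\le k^{-\eps}\psi(d).$$
If $B=I$, fixing the ratios lowers the dimension to $d+1-l$. For $l=d$ we get at most $\psi(d)/2$ points by hypothesis. For $2\le l<d$ we get at most $\psi(l)\psi(d+1-l)\le(2/d)^\theta\psi(d)\le\psi(d)/2$.
\end{proof}

So let $m=d+1$, and let $Z$ be a nonempty set of isolated points of $\sum y_i=0$ of width at most $4^k$. The plan is as follows. At each prime we record the large cancellations in a point by a tree. Specifying all $t$ trees costs about $\exp(\sum_pH_p)$, for certain numbers $H_p$. Once the valuations are approximately known, any one tree splits the equation into shorter ones and saves $\exp(\theta H_p)$. Since $\theta>t$, the best tree pays for all of them. The main work is to show that the approximate valuations cost almost nothing.

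A family of $s$ nonzero rationals $w_i$ is \emph{$g$-cancelling} at $p$, where $g>0$, if
$$v_p\Bigl(\sum w_i\Bigr)\ge\max v_p(w_i)+sg.$$
It is \emph{minimal} if no proper nonempty subfamily is $g$-cancelling.

Our trees are rooted and have leaves $1,\ldots,m$. A vertex is identified with the set of leaves below it. A vertex $A$ which is not a leaf is called a \emph{node}, and has $s_A\ge2$ children. A \emph{$g$-tree} for $y\in Z$ at $p$ is a tree in which, for every node, the sums $y_B$ over its children $B$ form a minimal $g$-cancelling family.

\begin{lemma}\label{tree}
In a $g$-tree, the valuations $v_p(y_B)$ of the children of a node differ by less than $m^2g$. If $g'\le g/m$, a $g$-tree can be turned into a $g'$-tree by adding nodes.
\end{lemma}

\begin{proof}
Consider the $s$ children of a node. If their sorted valuations had a gap of at least $sg$, the terms before the gap would be $g$-cancelling. This proves the first claim.

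Let $v$ be the largest of these valuations. Every proper nonempty subsum has valuation less than $v+(s-1)g$, while the full sum has valuation at least $v+sg$. So any grouping of the children into at least two blocks gives a $g'$-cancelling family. Now repeatedly merge a minimal $g'$-cancelling proper subfamily into a new node, until none is left.
\end{proof}

\begin{lemma}\label{split}
Let $Y\subseteq a\Gamma^s$ be a set of points of width at most $r$, each a minimal $g$-cancelling family at $p$. Suppose that $s(r+\log s)\le cg$, where $c=c(\Gamma)>0$ is sufficiently small. Then every point of $Y$ is isolated in the span of $Y$.
\end{lemma}

\begin{proof}
Let $w\in Y$, and let $B$ be a proper nonempty set of indices. Suppose that the vector equal to $w$ on $B$ and to $0$ elsewhere is $\sum_l\alpha_lw^{(l)}$. Here the $w^{(l)}\in Y$ are linearly independent and scaled to have the same last coordinate as $w$. Cramer's rule and \eqref{minor} give $v_p(\alpha_l)\ge-O(cg)$. Adding the coordinates, we find
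$$v_p(w_B)\ge\max_iv_p(w_i)+sg-O(cg)\ge\max_iv_p(w_i)+|B|g,$$
contrary to minimality.
\end{proof}

The next lemma predicts the valuation of a subsum from valuations that are already known.

\begin{lemma}\label{pred}
Let $y^{(1)},\ldots,y^{(f)}\in a\Gamma^m$ be a basis of $V$, let $y\in V\cap a\Gamma^m$, and let $A_1,\ldots,A_s$ be sets with $y_{A_i}\ne0$. Suppose that the integers $\rho_l$ satisfy
$$|v_q(y_i^{(l)}/y_i)|\le\rho_l,\qquad v_p(y^{(l)}_{A_i}/y_{A_i})\ge-\rho_l$$
for all $i$ and $q$. Put $U_i=A_1\cup\cdots\cup A_i$. Let $\pi_i$ be the least value of $v_p(z_{A_i})$ over all $z\in V$ such that $v_p(z_B)\ge v_p(y_B)$ whenever $B$ is a singleton in $U_i$ or one of $A_1,\ldots,A_{i-1}$. Then the errors $\Delta_i=v_p(y_{A_i})-\pi_i$ are nonnegative, and
$$\sum_i\Delta_i=O(\rho_1+\cdots+\rho_f+f\log f).$$
\end{lemma}

\begin{proof}
Taking $z=y$ gives $\Delta_i\ge0$. Choose a set $J$ of coordinates forming a basis of the dual of $V$, such that for each $i$ the coordinates in $J\cap U_i$ span those in $U_i$. Define $\mathbb Z_{(p)}$-modules
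\begin{align*}
M_0&=\{z\in V:v_p(z_j)\ge v_p(y_j)\text{ for all }j\in J\},\\
M_i&=\{z\in M_{i-1}:v_p(z_{A_i})\ge v_p(y_{A_i})\}.
\end{align*}
A vector attaining $\pi_i$ can be changed, within $V$, to vanish on $J\setminus U_i$ without being altered on $U_i$. It then lies in $M_{i-1}$ and has order $p^{\Delta_i}$ modulo $M_i$. Hence $[M_0:M_s]\ge p^{\sum\Delta_i}$. On the other hand $M_s$ contains every $p^{\rho_l}y^{(l)}$, so \eqref{minor} bounds this index.
\end{proof}

Multiplying $z$ by powers of $p$ shows two further properties of $\pi_i$. Adding one integer to all the valuations $v_p(y_B)$ in its definition adds that integer to $\pi_i$. Changing each of them by $O(R)$, where $R\ge1$, changes $\pi_i$ by $O(R)$.

We now choose constants in the following order: a small $\delta>0$, large integers $K_1$ and $K_2$, a large $m_0$, and finally $k_0$. Constants in $O(\cdot)$ depend only on $\eps$ and the primes. Those in $O_*(\cdot)$ may also depend on $\delta,K_1,K_2$. Since $\psi(d)\ge k^\eps$, Theorem A allows us to assume $m>m_0$.

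For a tree $T$, let $n(T)$ be the number of nodes other than the root, and put
$$H(T)=\log\frac{(m-1)!}{\prod_A(s_A-1)!},\qquad G(T)=\theta H(T)+\eps n(T)\log k.$$
As $\sum_A(s_A-1)=m-1$, the number $e^{H(T)}$ is a multinomial coefficient. It does not decrease when nodes are added. Moreover,
\begin{equation}\label{gain}
\prod_A\psi(s_A-1)=\psi(d)e^{-G(T)}.
\end{equation}

For $y\in Z$, let $g_0$ be the least integral power of $m^{10}$ such that no proper subfamily of $y$ is $g_0$-cancelling at any $p$. We have $g_0\ge1$. Indeed, if the $v_p(y_i)$ are not all equal, the terms of least valuation are $m^{-10}$-cancelling. If they are all equal, the pigeonhole principle gives such a subfamily among any $p$ terms.

Put $g_i=g_0m^{-10i}$. Let $T_p^0$ be the tree whose only node is the root. By Lemma \ref{tree}, refine it successively to $g_i$-trees $T_p^i$ for $y$ at $p$. Put $G_i=\sum_pG(T_p^i)$. Then $\eps\log k\le G_i=O(m\log k)$ for $i\ge1$. So there is a least $j\ge1$ with
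$$G_{j+1}\le(1+\delta)G_j,$$
and $j=O_*(\log m)$. The \emph{type} of $y$ consists of $g_0$, $j$ and the trees $T_p^i$ with $i\le j+1$. For a given type write
$$T_p=T_p^{j+1},\quad G=G_j,\quad\nu=\frac G{\log k},\quad H=\sum_pH(T_p),\quad n=\sum_pn(T_p).$$
Then
\begin{equation}\label{basic}
\theta H\le(1+\delta)G,\qquad1\le n=O(\nu).
\end{equation}

When $H$ is small, the trees can be more numerous than $e^H$ suggests. We introduce a number $x$ to measure the excess. If $H\ge m^{1-\delta}$, put $x=0$.

Suppose that $H<m^{1-\delta}$. Let $C_p$ be a node of $T_p$ with the most children, say $m-\beta_p$. From $e^{H(T_p)}\ge2^{\beta_p}$ we get $\beta_p<2m^{1-\delta}$. Then $e^{H(T_p)}\ge\binom{m-1}{\beta_p}$ gives $\beta_p=O(H/(\delta\log m))$. Call the nodes which are children of $C_p$ \emph{branches}, and let $f_p$ be their number. Let $I_p$ be the set of leaves which are not children of $C_p$, so that $|I_p|=\beta_p+f_p\le2\beta_p$. Put $I=\bigcup_pI_p$ and $b=|I|$. Thus
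\begin{equation}\label{b}
b=O(H/(\delta\log m)).
\end{equation}
A leaf is \emph{private} if it lies in exactly one $I_p$. A branch is \emph{loose} if it is contained in every $C_q$ and at most one of its leaves is not private. A loose branch of $T_p$ is \emph{special} if it has at most $K_2$ leaves and is already a node of $T_p^j$. Let $x_p$ be the number of special branches of $T_p$, and put $x=\sum_px_p$. We claim that
\begin{equation}\label{excess}
b-\sum_p\beta_p\le x+b/K_2+O(\delta\nu).
\end{equation}

To see this, give each leaf in $I$ weight $1$. If a leaf lies outside some $C_q$, charge its weight to one such $q$. Otherwise share its weight equally among the branches containing it. A branch $A$ receives at most $|A|$, and at most $|A|-1$ unless it is loose. Since $\beta_p=m-|C_p|+\sum_A(|A|-1)$, summed over the branches of $T_p$, the left side of \eqref{excess} is at most the number of loose branches. At most $b/K_2$ of these have more than $K_2$ leaves, and only $O(\delta\nu)$ nodes first appear at stage $j+1$. This proves \eqref{excess}.

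Put $\eta=\max(1,\min_{y\in Z}h(y))$.

\begin{lemma}\label{types}
At most $\psi(d-1)$ points of $Z$ have $g_0<\eta m^{-10}$. For $u\ge\eps\log k$, the types of the other points satisfy
$$\sum_{\text{types with }G\le u}e^{-H}m^{-x}\le e^{O(\delta u)}.$$
\end{lemma}

\begin{proof}
If some point $y$ has $g_0<\eta m^{-10}$, then $\eta>m^{10}$. By Lemma \ref{tree}, the set of all such points has width at most $2\eta m^{-8}$. Suppose that it contains a basis $y^{(1)},\ldots,y^{(d)}$ of the hyperplane. Then $y$ spans the kernel of the matrix $(y_i^{(l)}/y_i)$, and \eqref{minor} gives $h(y)=O(\eta m^{-7}+m\log m)<\eta$. This is impossible, so the first claim follows by induction.

Next we count the values of $g_0$. Some proper subfamily of $y$ is $g_1$-cancelling, so $g_1=O(h(y)+\log m)=O(\eta+4^k)$. This leaves $O(k)$ values, which is acceptable if $u\ge\delta^{-1}\log k$.

Otherwise $n\le K_2$, and we claim that $g_{j+1}<\eta$. Suppose not, and put $X=m^2g_{j+1}$. Divide the leaves into at most $(K_2+1)^t$ classes $F$, according to their parents in all the $T_p$. Up to a scalar, $y_i=y_i^0\gamma_i$ with $\gamma_i\in\Gamma$ and integers $|y_i^0|\le e^\eta$. By Lemma \ref{tree}, the exponents in the $\gamma_i$ vary by $O(X)$ within a class. So, for $i\in F$, the number $y_F/\gamma_i$ has numerator and denominator $e^{O(X)}$. Theorem B now shows that the vector $(y_F)_F$ has height $O_*(X)$. Every node $A$ of $T_p$ is a union of classes. If it is not the root, we obtain $v_p(y_A/y_i)=O_*(X)$ for $i\in A$. But some $T_p^1$ has such a node with $v_p(y_A/y_i)\ge g_1\ge m^8X$. This contradiction proves the claim, which leaves $O_*(\log m)$ values of $g_0$.

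Given the trees $T_p$, there are $\exp(O_*(n\log\log m))\le e^{\delta u}$ choices for $j$ and the stages at which the nodes appear. It remains to sum over the $T_p$.

By Cayley's formula, there are $(m+N-1)!/\prod s_i!$ trees with $N$ labelled nodes having $s_1,\ldots,s_N$ children. Removing the labels and summing over $2\le s_i\le m$, we get
\begin{equation}\label{cayley}
\sum_{T\text{ with }N\text{ nodes}}e^{-H(T)}\le\binom{m+N-1}N(\log m)^N.
\end{equation}
First consider types with $H\ge m^{1-\delta}$. These occur only if $u\ge m^{1-\delta}$, and they have $N=O(u/\log k)$. The logarithm of the right side of \eqref{cayley} is $O(m^{1-2\delta}\log m)$ for $N\le m^{1-2\delta}$, and at most $3\delta N\log m$ otherwise. Both bounds are $O(\delta u)$.

Now let $H<m^{1-\delta}$. Fix $b$ and the $\beta_p$. There are at most $\binom mb2^{tb}$ choices for the sets $I_p$. Form $T_p'$ from $T_p$ by replacing the leaves which are children of $C_p$ with two new leaves. Given $I_p$, the tree $T_p'$ determines $T_p$, and
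$$e^{H(T_p')-H(T_p)}=\frac{(|I_p|+1)!}{(f_p+1)!}\cdot\frac{(m-1-\beta_p)!}{(m-1)!}\le\Bigl(\frac{2(b+1)}m\Bigr)^{\beta_p}.$$
Apply \eqref{cayley} to the trees $T_p'$, which have at most $b+2$ leaves. The resulting sum of $e^{-H}$ is at most
$$(\log m)^{O(b)}(m/b)^{b-\sum\beta_p}.$$
By \eqref{b} and \eqref{excess}, with $K_2\ge\delta^{-2}$, the corresponding sum of $e^{-H}m^{-x}$ is $e^{O(\delta u)}$. There are only $u^{O(1)}$ choices for $b$ and the $\beta_p$, so the lemma follows.
\end{proof}

For the next two lemmas fix a type. Let $Y$ be the set of points of this type, and put $g=g_j$. Either $g\le1$ or $g\ge m^{10}$.

\begin{lemma}\label{cover}
Apart from at most $\psi(d)e^{-G}m^{-n}$ points, $Y$ is covered by $e^{O(\delta G)}$ subsets of width $O(g/m^2)$. If $g\le1$, these subsets are single points.
\end{lemma}

\begin{proof}
Call a node of $T_p$ \emph{small} if it has at most $K_2$ leaves, and \emph{large} otherwise. Call it \emph{initial} if it is large and has no large child. For a node $A$ of $T_p$, let $\lambda_A$ be the least $v_p(y_B)$ over its children $B$. If $A$ is not the root, put $\mu_A=v_p(y_A)$. Scale each $y\in Y$ so that $\lambda_A=0$ for one fixed initial node of each $T_p$.

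Put
$$Q=\lceil\sqrt{\log m}\,\rceil,\quad R_l=Q^l\max(1,g/m^5),\quad\bar g=m^{10K_1}\max(1,g).$$
Let $\Lambda$ be least with $R_\Lambda\ge m^4\bar g$, so that $\Lambda=O_*(\log m/\log\log m)$. An \emph{$l$-cell} is a nonempty set of all points of $Y$ with given values of the $O(n)$ integers $\lfloor\lambda_A/R_l\rfloor$ and $\lfloor\mu_A/R_l\rfloor$. Valuations of siblings differ by less than $m^2g_{j+1}=g/m^8$. So each $v_p(y_i)$ varies by $O(R_l)$ on an $l$-cell, and the $0$-cells are single points when $g\le1$.

\emph{Step 1: the coarsest cells.} Suppose that $A$ first appears at stage $i\ge1$. It is the union of a proper subfamily of the children of a node of $T_p^{i-1}$. Minimality and Lemma \ref{tree} give
$$0\le\mu_A-\lambda_A\le2m^2g_{i-1}.$$
For $i>j-K_1$ this is at most $2m^2\bar g$. For $i\le j-K_1$ we record $\lfloor(\mu_A-\lambda_A)/\bar g\rfloor$, which has at most $m^{10(j-i+2)}$ values. By the choice of $j$, only $O((1+\delta)^{i-j}\nu)$ nodes first appear at stage $i$. So there are at most $e^{\delta G}$ records if $K_1$ is large. A record determines every $\lambda_A$ and $\mu_A$ to within $O(m^3\bar g)$. Hence the number of $\Lambda$-cells is at most $e^{\delta G+O(n)}$, and the number of $0$-cells is $e^{O_*(G)}$.

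\emph{Step 2: cells of low dimension.} Let $E>0$. By induction, a $0$-cell spanning a space of dimension less than $d-E$ has at most $\psi(d)k^{-\eps E}$ points. For a suitable $E=O_*(\nu)$, all such cells together have at most $\psi(d)e^{-G}m^{-n}$ points. These are the exceptional points of the lemma.

Let $y$ be any other point. Let $V_l$ be the span of its $l$-cell, and put $d_l=\dim V_l$. Then $d-d_0\le E$. In particular $m=O_*(\nu)$ if $g\le1$.

\emph{Step 3: prediction errors.} The space $V_l$ has a basis consisting of $d_0$ points of the $0$-cell of $y$, and $d_i-d_{i-1}$ points of its $i$-cell for each $1\le i\le l$. List the large nodes of $T_p$ in a fixed order, children before parents. Apply Lemma \ref{pred} to $V_l$ and this list, omitting the root. The errors $\Delta_{A,l}$ satisfy
$$\sum_{A\text{ large}}\Delta_{A,l}=O\Bigl(m(R_0+\log m)+\sum_{i=1}^l(d_i-d_{i-1})R_i\Bigr).$$
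For a small node $A$, define $\Delta_{A,l}$ by applying Lemma \ref{pred} to the single set $A$ and the projection of $V_l$ to the coordinates in $A$. These projections have dimension at most $K_2$, so the same estimate gives $\sum_l\Delta_{A,l}/R_l=O_*(1)$.

Let $l_0$ be the largest $l$ with $R_l\le\max(g/m^2,\log m)$. In both ranges of $g$ we have $m(R_0+\log m)/R_{l_0+1}=O_*(\nu)$. Summing geometric series, we obtain
\begin{equation}\label{errors}
\sum_{l_0<l\le\Lambda}\ \sum_A\frac{\Delta_{A,l}}{R_l}=O_*(\nu).
\end{equation}

\emph{Step 4: encoding.} Given the $\Lambda$-cell of $y$, we describe its $l_0$-cell. First record $\lfloor\lambda_A/R_0\rfloor$ for the initial nodes. If $T_p$ has $L$ initial nodes, they are disjoint, and comparison of multinomial coefficients gives
$$e^{H(T_p)}\ge\frac{(m-1)!}{K_2!^{L-1}(m-1-K_2(L-1))!}\ge\Bigl(\frac{m-1}{eK_2}\Bigr)^{K_2(L-1)}.$$
One initial node has $\lambda_A=0$, and each of the others has $m^{O(K_1)}$ possible records. So there are $\exp(O(K_1H/K_2))\le e^{\delta G}$ choices in all.

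Suppose that the $l$-cell is known, and with it $V_l$. Put $R=R_{l-1}$. We estimate the numbers $\lambda_A,\mu_A$ one at a time by a fixed rule. After each estimate we record the integer needed to correct it to the true value of $\lfloor\lambda_A/R\rfloor$ or $\lfloor\mu_A/R\rfloor$.

For a small node $B$, the space $V_l$ determines all differences between the numbers $\lambda_{B'},\mu_{B'}$ with $B'\subseteq B$, with error
$$O_*\Bigl(R+\sum_{B'\subseteq B}\Delta_{B',l}\Bigr).$$
This follows by induction from the leaves, using the two properties noted after Lemma \ref{pred} and the fact that valuations of siblings differ by $O(R)$.

Now go through the large nodes $A$ of each tree in order. The number $\lambda_A$ is known to within $O(R)$, either from the initial record or from $\mu_B$ for a large child $B$. The previous paragraph then gives estimates for all nodes inside the small children of $A$. After correcting these, we know to within $O(R)$ every valuation that enters the prediction for $A$. So, if $A$ is not the root, we can estimate $\mu_A$ with error $O(R+\Delta_{A,l})$. At the end we know the $(l-1)$-cell.

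In total we record $O(n\Lambda)$ corrections. By \eqref{errors}, their absolute values have sum $O_*(n\Lambda+Q\nu)$. The number of such integer sequences is
$$\exp\bigl(O_*(n\Lambda+Q\nu)\bigr)\le\exp\bigl(O_*(G/\log\log m)\bigr)\le e^{\delta G}.$$
Thus $e^{O(\delta G)}$ of the $l_0$-cells cover the nonexceptional points. If $g\ge m^{10}$, they have width $O(g/m^2)$. If $g\le1$, each has at most $(\log m)^{O(n)}\le e^{\delta G}$ points.
\end{proof}

\begin{lemma}\label{cell}
Each subset $Y'$ in the covering of Lemma \ref{cover} has at most $\psi(d)e^{-G/t+\delta G}m^{-x}$ points.
\end{lemma}

\begin{proof}
Set all $x_p=0$ if $x=0$. Since $\theta(1-1/t)\ge1$, averaging gives a prime $p$ with
\begin{equation}\label{best}
G(T_p^j)+\theta x'\log m\ge G/t+x\log m,\qquad x'=x-x_p.
\end{equation}
If $x>0$, let $C$ be the smallest node of $T_p^j$ containing $C_p$; then $s_C-1-x'\ge m/2$. If $x=0$, let $C$ be the root. We shall show that
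\begin{equation}\label{prod}
|Y'|\le O_*(1)^x\,\psi(s_C-1-x')\prod_{A\ne C}\psi(s_A-1),
\end{equation}
where nodes and children refer to $T_p^j$. This is enough, by \eqref{gain}, \eqref{best} and $x\le n=O(G/\log k)$. The bound \eqref{prod} is trivial for a single point, so let $g\ge m^{10}$.

We determine the ratios of the coordinates inside each node, working upwards. Suppose that they have been fixed inside each child $B$ of $A$. The vectors $(y_B)_B$ then form a set of points of width at most that of $Y'$. By Lemma \ref{split} they are isolated in their span, which therefore has dimension at most $s_A-1$.

First apply this inside every special branch of each $T_q^j$ with $q\ne p$. By Theorem A there are $O_*(1)^x$ choices for all the ratios inside these branches. Fix them.

Now apply it to $T_p^j$. By induction, a node $A\ne C$ contributes at most $\psi(s_A-1)$ choices. Each of the $x'$ special branches just treated contains a private leaf $i$ and another leaf $i'$. The leaf $i$ is a child of $C$, and $i'$ lies in another child $B$ of $C$. So the ratio $y_i/y_B$ is already known when we reach $C$. These $x'$ linear conditions are independent, because each chosen private leaf occurs in only one of them. They define a direct sum of $s_C-x'\ge2$ lines with disjoint supports, and such a space has no isolated point. Hence the span at $C$ has dimension at most $s_C-1-x'$. This is less than $d$, because the left side of \eqref{best} is positive. Induction now gives \eqref{prod}.
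\end{proof}

\begin{proof}[Proof of Theorem \ref{unit}]
Put $\kappa=1/t-1/\theta>0$. By Lemmas \ref{cover} and \ref{cell}, and by \eqref{basic}, the number of points of a given type is at most
$$\psi(d)\,m^{-x}e^{-G/t+O(\delta G)}\le\psi(d)\,e^{-H}m^{-x}e^{-\kappa G+O(\delta G)}.$$
Group the types according to $u=\lceil G\rceil$ and apply Lemma \ref{types}. If $\delta$ is small enough and $k$ is large, then
$$|Z|\le\psi(d-1)+\psi(d)\sum_{u\ge\eps\log k}e^{-\kappa u/2}\le\frac{\psi(d)}2.$$
By Lemma \ref{hyper}, $(P_d)$ holds. The induction is complete, and Theorem \ref{unit} follows.
\end{proof}

\end{document}
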